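\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{frontmatter}

\title{The Leading Singularity of a Holographic Static Transverse
Polarization at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static transverse polarization dual to the planar
Reissner-Nordstr\"om-AdS$_4$ black hole is studied analytically in the
complex momentum plane. At zero temperature we obtain it in closed form and
determine all its singularities on the physical sheet: besides four known
branch cuts there is exactly one pair of simple poles, at
$q\approx\pm0.89\,i\mu$. At every non-zero temperature we prove that a pair
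of simple imaginary poles exists and lies closer to the real axis than any
other singularity. Magnetic screening at large distance is therefore
exponential and free of Friedel-like oscillation at all temperatures,
including zero.
\end{abstract}

\end{frontmatter}

\section{Introduction and Summary}

In a Fermi liquid, the Fermi surface produces singularities of static
correlators at twice the Fermi momentum, and these cause Friedel
oscillations. Strongly-coupled matter need not behave in this way.
Gauge/gravity duality \cite{Maldacena,Witten} allows the question to be
examined without perturbation theory, and the simplest model at finite
density is the Reissner-Nordstr\"om-AdS$_4$ black hole. Its response far from
a static source is decided by the singularity nearest to the real momentum
axis.

Blake, Donos and Tong \cite{BDT} found numerically that the leading poles of
the longitudinal polarization leave the imaginary axis at low temperature, so
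that the induced charge oscillates. For the transverse polarization
$\mathcal C_{yy}(\q)$, $\q=q/\mu$, Yin, Ren, Lee and Hou \cite{YRLH} proved
meromorphy at $T>0$ and located the distant poles by the WKB method. Yin, Ren
and Hou \cite{YRH} excluded real poles and represented the $T=0$ correlator by
Heun series. They found four branch cuts ending at $\q=\pm1/\sqrt2\pm i$ and
attributed a damped Friedel-like oscillation to them, leaving open whether
poles exist away from the real axis. Yin and Gao \cite{YG} then observed
numerically a conjugate pair of imaginary poles at several low temperatures.
They asked whether the cuts are the only singularities at $T=0$, in which case
the pair would be absent there, and how the pair affects the spatial decay.

This paper answers both questions. Let $k$ be the momentum in units of the
horizon radius. We prove the following.
\begin{enumerate}
\item At $T=0$, $\mathcal C_{yy}$ is an explicit expression in Gauss
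hypergeometric functions. Apart from the four cuts, it has exactly two poles.
They are simple and imaginary, with $0.893<|\q|<0.895$.
\item For every $T\ge0$, the only singularities in the strip
$|\im k|<\sqrt3$ are two simple poles $k=\pm i\kappa$, with positive weight
and $1.46<\kappa<1.57$. No wider strip works for all $T\ge 0$.
\item For $T\le\mu$ these are the only poles on the imaginary axis.
\item For every $T\ge0$, the magnetization induced by a localized field has a
non-oscillating $K_0(\kappa r)$ tail. In particular, the oscillation from the
branch cuts is exponentially subleading.
\end{enumerate}

The decoupling of the fluctuations is due to Refs.~\cite{KI,EJL}. The closed
form uses the classical fact that a Fuchsian equation with three true singular
points and further apparent ones can be solved by a hypergeometric function
and its derivative \cite{SC,ET}. Hypergeometric stationary solutions for a
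scalar field on an extremal de Sitter black hole appear in Ref.~\cite{FA}.

Section~\ref{sec:master} reduces the problem to one master equation.
Sections~\ref{sec:zero} and \ref{sec:finite} treat $T=0$ and $T>0$,
Sec.~\ref{sec:space} passes to coordinate space, and Sec.~\ref{sec:disc}
discusses the results. Two appendices contain the hypergeometric solution and
a weighted Hardy inequality.

\section{From Einstein-Maxwell Fluctuations to a Single Master Equation}
\label{sec:master}

We use the conventions of Ref.~\cite{YG}. The boundary is at $u=0$, the
horizon is at $u=1$, and
\begin{equation}
f=1-(1+Q^2)u^3+Q^2u^4,\qquad \frac T\mu=\frac{3-Q^2}{4\pi Q},\qquad
0<Q\le\sqrt3 .
\end{equation}
Put $k=Q\q$, $a=a_y$ and $g=\mu h^y_{\ t}/(2Q)$. The static fluctuation
equations of Refs.~\cite{YRLH,YG} are
\begin{equation}\label{eom}
(fa')'-k^2a-2Qg'=0,\qquad
\Big(\frac{g'}{u^2}\Big)'-\frac{k^2g}{u^2f}-2Qa'=0 .
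\end{equation}
For real $k\ne0$ we require $g(0)=0$, and at the horizon that $a$ be bounded
and $g$ vanish. These conditions fix the solution up to scale, so the further
condition $g'(1)=0$ listed in Ref.~\cite{YG} is not imposed. With $K_4$ the
coefficient of the Maxwell action, the polarization is
\begin{equation}
\mathcal C_{yy}=2K_4\,C(k),\qquad C(k)=a'(0)/a(0),
\end{equation}
continued analytically in $k$.

Define
\begin{equation}
\varphi=\frac1k\Big(\frac{g'}u-2Qua\Big),\qquad b=\frac{3(1+Q^2)}{4Q},
\end{equation}
and note that $b-Q=(3-Q^2)/(4Q)\ge0$. The second equation in \eqref{eom} says
$kg=f(u\varphi'-\varphi)$. The system for $\mathbf v=(\varphi,a)^T$ becomes
\begin{equation}
(f\mathbf v')'=(k^2+4Q^2u^2-2Qu\,\mathsf N)\,\mathbf v,\qquad
\mathsf N=\begin{pmatrix}2b&-k\\-k&0\end{pmatrix}.
\end{equation}
The eigenvalues $z,w$ of $\mathsf N$ obey
\begin{equation}
z+w=2b,\qquad zw=-k^2 .
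\end{equation}
The component of $\mathbf v$ belonging to $z$ satisfies
\begin{equation}\label{master}
(f\Phi')'=U\Phi,\qquad U=k^2-2Qzu+4Q^2u^2=\frac{f'}u-\Omega,
\end{equation}
where $\Omega(u)=w(z-2Qu)$.

For $T>0$ both horizon exponents are zero. A logarithm in $a$ is unbounded,
and one in $\varphi$ gives $g(1)\ne0$, so we need the solution analytic at
$u=1$. For $T=0$ the exponents are $-\frac12\pm\nu$ with
$\nu^2=\frac14+w^2/6$. At real $k\neq0$ the two components have different
values $\nu>\frac12$ and both contribute to $a$. Boundedness therefore selects
$(1-u)^{\nu-1/2}$ in each.

Call the selected solution $\Phi_z$ and set $M(z)=-\Phi_z'(0)/\Phi_z(0)$. We
shall see that $\Phi_z(0)\neq0$ for real $k\ne0$. Then
$\mathbf v'(0)=-M(\mathsf N)\mathbf v(0)$, while $g(0)=0$ means
$\varphi(0)=0$. The lower diagonal entry of $M(\mathsf N)$ gives
\begin{equation}\label{CM}
C=\frac{zM(w)-wM(z)}{w-z}.
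\end{equation}
This is symmetric in $z$ and $w$, hence a function of $k^2$. The point $z=w$
is not singular unless $M$ is.

\section{Static Transverse Polarization at Zero Temperature}\label{sec:zero}

At $T=0$ we have $b=Q=\sqrt3$. Write $w=2\sqrt3\,\delta$, so that
$\q^2=4\delta(\delta-1)$ and $\nu=\sqrt{1/4+2\delta^2}$. The physical sheet is
$\re\nu>0$, that is, the $\delta$-plane cut along $\delta=i\tau$ with $\tau$
real and $|\tau|\ge1/\sqrt8$. Let
$F(\zeta)={}_2F_1(\frac12,\frac12;1+\nu;\zeta)$, $\zeta_0=(3-\sqrt6)/6$, and
\begin{equation}\label{R}
R(\delta)=1+\sqrt6\,\nu+\frac{F'(\zeta_0)}{\sqrt6\,F(\zeta_0)},\qquad
\Delta(\delta)=1-3\delta-\frac{6\delta^2}{R},\qquad
\mathcal F(\delta)=\frac{1-\delta}{\Delta}.
\end{equation}

\begin{theorem}\label{th1}
At $T=0$,
\begin{equation}\label{closed}
C=\frac{3\q^2}{S}\left[\mathcal F\Big(\frac{1+S}2\Big)
-\mathcal F\Big(\frac{1-S}2\Big)\right],\qquad S=\sqrt{1+\q^2}.
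\end{equation}
This function jumps across the four cuts
\begin{equation}\label{cuts}
(\re\q)^2=\frac{(\im\q)^2}{1+(\im\q)^2},\qquad|\im\q|\ge1 .
\end{equation}
Its only other singularities are simple poles at
$\q=\pm2i\sqrt{\delta_1(1-\delta_1)}$, where $\delta_1\in(0.275,0.276)$ is the
unique zero of $\Delta$. Near them $C\simeq\mathcal R/(k^2+\kappa^2)$, with
$\kappa^2=12\delta_1(1-\delta_1)$ and $\mathcal R>0$.
\end{theorem}

\begin{proof}
We first find the zeros of $\Delta$, using the auxiliary equation
\begin{equation}\label{aux}
(pY')'=4\delta^2Y,\qquad p=1+2(\rho-2)^2,\qquad \rho\ge3 .
\end{equation}
By \ref{appA}, its solution decaying as $\rho^{-\nu-1/2}$ has
$-pY'/Y=R$ at $\rho=3$.

\emph{The half-plane $\re\delta\le0$.} Write $R=1+\sqrt6\nu+r$. For
$\re\nu\ge0$, every Taylor coefficient of $F-1$ has modulus at most $1/4$.
Hence $|F(\zeta_0)-1|<0.03$, $|F'(\zeta_0)|<0.304$ and $|r|<0.13$. Moreover
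\[
|1+\sqrt6\nu|^2\ge1+6|\nu|^2\ge\max(1,8|\delta|^2).
\]
Thus $R$ is analytic on the physical sheet and $|R|>2|\delta|$. For
$\re\delta\le0$, including both sides of the cuts, this gives
$|\Delta|\ge|1-3\delta|-3|\delta|>0$.

\emph{The half-plane $\re\delta>0$.} Normalize $Y(3)=1$. Multiplying
\eqref{aux} by $\bar Y$ and integrating gives
\[
R=I_1+4\delta^2I_0,\qquad I_1=\int_3^\infty p|Y'|^2\dd\rho,\qquad
I_0=\int_3^\infty|Y|^2\dd\rho .
\]
Expanding $\int|(\rho-2)Y'+Y/2|^2\ge0$ shows that $I_1\ge I_0/2$. A zero of
$\Delta$ satisfies
\begin{equation}
\frac1\delta=3+\frac{6\,(\delta I_1+4|\delta|^2\bar\delta I_0)}{|R|^2}.
\end{equation}
The real part gives $\re(1/\delta)>3$, so $|\delta|<1/3$ and
$I_1>4|\delta|^2I_0$. The imaginary part is
\[
\im\delta\left[\frac1{|\delta|^2}
+\frac{6(I_1-4|\delta|^2I_0)}{|R|^2}\right]=0,
\]
so $\delta$ is real. For real $\delta$, Green's identity gives
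$\mathrm dR/\mathrm d(4\delta^2)=I_0$. The derivative of $4\delta^2/R$ with
respect to $4\delta^2$ is then $I_1/R^2>0$. Hence $\Delta'\le-3$ for
$\delta>0$. Since $\Delta(0)=1$, there is exactly one zero $\delta_1$, and it
is simple.

\emph{Location of the zero.} For real $\nu\ge\frac12$, the Taylor coefficients
of $4(1+\nu)F'={}_2F_1(\frac32,\frac32;2+\nu;\zeta)$ lie between those of $F$
and $1$. Therefore
\[
1\le4\sqrt6\,(1+\nu)\,r\le(1-\zeta_0)^{-1}.
\]
This gives $R(0.275)>2.61$ and $R(0.276)<2.63$, whence
$\Delta(0.275)>0>\Delta(0.276)$.

\emph{The correlator.} Real $k\ne0$ corresponds to $\delta<0$ or $\delta>1$,
where $\Delta\neq0$. There \ref{appA} gives $\Phi_z(0)\ne0$ and
\begin{equation}\label{M0}
\delta\,M(z)=1-6\delta(1-\delta)+12\delta(1-\delta)\,\mathcal F(\delta).
\end{equation}
The first two terms are invariant under $\delta\to1-\delta$ and cancel in
\eqref{CM}. What remains is
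$C=k^2[\mathcal F(\delta)-\mathcal F(1-\delta)]/(2\delta-1)$, which is
\eqref{closed}.

This expression is regular at $\delta=\frac12$. Its only poles come from
$\delta_1$, and $\mathcal F$ is regular at $1-\delta_1$. Since
$k^2+\kappa^2\simeq12(2\delta_1-1)(\delta-\delta_1)$, they are simple, with
\[
\mathcal R=-12\kappa^2(1-\delta_1)/\Delta'(\delta_1)>0 .
\]

Finally, $\delta=i\tau$ gives $\q^2=-4\tau^2-4i\tau$, which traces out
\eqref{cuts}. At an interior point of a cut, the two boundary values of $R$
are complex conjugates. They are not real, because $p\im(Y'\bar Y)$ is
constant there and is non-zero at infinity. So $\mathcal F(\delta)$ jumps
while $\mathcal F(1-\delta)$ does not.
\end{proof}

As checks, \eqref{closed} gives the conformal behavior $C\simeq-k$ for
$k\to+\infty$, and $C=-k^2+O(k^4)$ at small $k$. The latter is the
thermodynamic susceptibility of the dyonic black hole \cite{HK}. It has the
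sign reported in Ref.~\cite{YG}, although not the coefficient printed there.

\section{Static Transverse Polarization at Non-zero Temperatures}
\label{sec:finite}

Throughout this section $s=Q^2\in(0,3)$.

\begin{theorem}\label{th2}
For every $T>0$, the only singularities of $C$ in the strip
$|\im k|\le\sqrt3$ are two simple poles $k=\pm i\kappa$. Near them
$C\simeq\mathcal R/(k^2+\kappa^2)$, with
\begin{equation}\label{kappa}
\mathcal R>0,\qquad\frac{69}{32}\le\kappa^2\le\frac{120}{49}.
\end{equation}
If $s\ge1/19$, and in particular if $T\le\mu$, there is no other pole on the
imaginary axis.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The eigenvalue problem}

Normalize $\Phi_z(1)=1$. Then $\Phi_z$ is entire in $z$ \cite{YRLH}. There are
two elementary solutions, $\Phi_{2b}=u$ and $\Phi_0=(b-Qu)/(b-Q)$ \cite{YRH}.
Integrating $[f(u\Phi'-\Phi)]'=-u\Omega\Phi$ gives
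\begin{equation}\label{small}
\Phi_z(0)=-\int_0^1u\,\Omega\,\Phi_z\dd u=-\frac w{2Q}+O(w^2)
\qquad(w\to0).
\end{equation}
Thus $wM(z)\to2Q$ as $w\to0$, while $M(0)=Q/b$. By \eqref{CM}, $C$ is analytic
at $k=0$ and vanishes there.

Every pole of $C$ therefore comes from some $z\ne2b$ with $\Phi_z(0)=0$. We
call such a $z$ an \emph{eigenvalue}. For an eigenvalue, $\chi=\Phi_z/u$ is
smooth on $[0,1]$, is non-constant, and satisfies
\begin{equation}\label{chi}
-(u^2f\chi')'=u^2\Omega\chi .
\end{equation}
Let $\langle\cdot\rangle$ be the average on $[0,1]$ with weight
$u^2|\chi|^2$, and put $\bar u=\langle u\rangle\in(0,1)$. Then
\begin{equation}\label{X}
X:=\frac{\int u^2f|\chi'|^2}{\int u^2|\chi|^2}=w(z-2Q\bar u)>0 .
\end{equation}

The main tool is the following inequality, proved in \ref{appB}.

\begin{lemma}\label{hardy}
Let $V(u)=\dfrac{2s}{9(6-5u)}+\dfrac{3-s}{36}$. If $G$ is Lipschitz on
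$[0,1]$, $G=O(u^3)$ at $u=0$, and $G(1)=0$, then
\begin{equation}\label{H}
\int_0^1\frac{|G|^2}{u^2f}\dd u\le\int_0^1\frac{V|G'|^2}{u^2}\dd u .
\end{equation}
If $\phi$ is real and Lipschitz with $\int_0^1u^2\phi/V=0$, then
\begin{equation}\label{P}
\int_0^1\frac{u^2\phi^2}V\dd u\le\int_0^1u^2f\phi'^2\dd u .
\end{equation}
\end{lemma}

The weight $V$ is increasing, with
\[
V(0)=\frac{9+s}{108}\le\frac19,\qquad V(1)=\frac{3+7s}{36}\le\frac23 .
\]
For any complex $c$, the function $V|c-u|^2$ is convex on $[0,1]$, since
$|c-u|^2/(6-5u)$ is. Apply \eqref{H} to $G=u^2f\chi'$ and bound the convex
function $V|z-2Qu|^2$ by its chord. Every eigenvalue then satisfies
\begin{equation}\label{key}
\frac X{|w|^2}\le(1-\bar u)\,V(0)\,|z|^2+\bar u\,V(1)\,|z-2Q|^2 .
\end{equation}

\subsection{Non-real eigenvalues lie outside the strip}

Let $z=b+\xi+i\eta$ be an eigenvalue with $\eta\ne0$. The imaginary part of
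\eqref{X} gives $\xi=Q\bar u$, and then $X=|w|^2$. So the left side of
\eqref{key} equals $1$.

Write $k=\alpha+i\beta$. From $k^2=(\xi+i\eta)^2-b^2$ we get
$\alpha\beta=\xi\eta\ne0$, so $k$ is neither real nor imaginary, and
\[
\eta^2=\beta^2\Big(1-\frac{b^2}{\xi^2+\beta^2}\Big).
\]
Suppose that $\beta^2\le3$. Then
\begin{equation}\label{eta}
0<\eta^2\le3-\frac{3b^2}{3+s\bar u^2}\le H:=\frac34(1+\bar u^2),
\end{equation}
where the last step is the identity
\[
4b^2-(3-\bar u^2)(3+s\bar u^2)=\frac{[\,3(s-1)-2s\bar u^2\,]^2}{4s}.
\]
Equation \eqref{eta} also gives $b^2<3+\xi^2<3+s$. Since $b^2-s$ decreases
with $s$ and exceeds $3$ at $s=\frac14$, we must have $s>\frac14$.

We now bound the two terms of \eqref{key}. If $s\ge\frac13$, then
$b\le\sqrt3$. If $s<\frac13$, then $b<\sqrt3+\xi$ and $2Q<\sqrt3$. In both
cases $b+\xi\le\sqrt3(1+\bar u)$, so
\begin{equation}\label{t1}
V(0)|z|^2\le\tfrac19\,[H+3(1+\bar u)^2].
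\end{equation}
Next, $\re z-2Q=(b-Q)-Q(1-\bar u)$ is a difference of non-negative numbers, so
\[
|z-2Q|^2\le H+3(1-\bar u)^2+(b-Q)^2 .
\]
The inequality $V(1)(b-Q)^2\le\frac34[\frac23-V(1)]$ is equivalent to
$(3+7s)(3-s)\le84s$, which holds for $s>\frac14$. As $H\ge\frac34$, it follows
that
\begin{equation}\label{t2}
V(1)|z-2Q|^2\le\tfrac23\,[H+3(1-\bar u)^2].
\end{equation}
Inserting \eqref{t1} and \eqref{t2} in \eqref{key} gives
\begin{align*}
1&\le\frac{(1-\bar u)(5+8\bar u+5\bar u^2)}{12}
+\frac{\bar u\,(5-8\bar u+5\bar u^2)}2\\
&=1-\frac{(1-\bar u)(7-26\bar u+25\bar u^2)}{12}.
\end{align*}
The last quadratic has discriminant $-24$, so the right side is less than $1$.
This contradiction shows that $|\im k|>\sqrt3$.

\subsection{Real eigenvalues in the strip have no nodes}

Let $z$ be a real eigenvalue. If $w<0$, then $z>2b>2Q$, contradicting
\eqref{X}. Hence $w>0$, and \eqref{X} gives $z>0$. So $k^2=-zw$ is negative.

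We claim that $V\Omega<1$ on $[0,1]$ if $s\ge1/19$ or $zw\le3$. In the first
case use $\Omega=w(2b-2Qu-w)\le(b-Qu)^2$. The convex function $V(b-Qu)^2$ has
endpoint values
\[
\frac{9/s+19+11s+s^2}{192},\qquad\frac{27/s+45-39s+7s^2}{576}.
\]
Both are convex in $s$ and are less than $1$ at $s=1/19$ and at $s=3$. In the
remaining case, $s<1/19$ and $zw\le3$, we have $V<\frac13$ and $\Omega\le3$.
This proves the claim.

Suppose that $V\Omega<1$ and that $\chi$ vanishes at some $u_0\in(0,1)$. Let
$\phi=c_1\chi$ on $[0,u_0]$ and $\phi=c_2\chi$ on $[u_0,1]$, with
$(c_1,c_2)\ne0$ chosen so that $\int u^2\phi/V=0$. By \eqref{chi},
\[
\int u^2f\phi'^2=\int u^2\Omega\phi^2<\int u^2\phi^2/V ,
\]
contradicting \eqref{P}. Since $\chi(0)=\Phi_z'(0)\ne0$ and $\chi(1)=1$, we
conclude that $\chi>0$ on $[0,1]$. We call such an eigenvalue
\emph{nodeless}.

\subsection{There is exactly one nodeless eigenvalue}

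\emph{Existence.} By \eqref{small}, $\Phi_z(0)<0$ for small $w>0$. At $w=2b$
we have $\Phi_0>0$ on $[0,1]$. Let $w_1$ be the largest zero of $\Phi_z(0)$ in
$0<w<2b$, and put $z_1=2b-w_1$. Interior zeros of $\Phi_z$ are simple, so as
$w$ decreases from $2b$ a zero can enter only through $u=0$. Hence
$\Phi_{z_1}\ge0$, and $z_1$ is nodeless.

\emph{Bounds.} Take any nodeless eigenvalue and write
\[
z=\frac{3Q}2(1-\epsilon),\qquad w=\frac3{2Q}(1+s\epsilon).
\]
Dividing \eqref{chi} by $\chi$ and integrating gives
\[
w\Big(\frac z3-\frac Q2\Big)=-\int u^2f\,(\chi'/\chi)^2<0,
\]
so $\epsilon>0$. For an upper bound let $h=\frac12wQ\,u^3(1-u)$. We have
\[
f\ge(1-u)^2(1+2u+3u^2)\ge6u^2(1-u)^2,
\]
and therefore $h^2/(u^2f)\le sw^2u^2/24$. Expand
$\int u^2f\,[\chi'+h\chi/(u^2f)]^2\ge0$, integrate the cross term by parts,
and use \eqref{X}:
\[
0\le X-\frac{wQ}2(3-4\bar u)+\frac{sw^2}{24}
=w\Big(z-\frac{3Q}2+\frac{sw}{24}\Big).
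\]
This says that
\begin{equation}\label{eps}
0<\epsilon\le\frac1{24-s}<\frac1{21}.
\end{equation}
Now $\kappa^2=zw=\frac94(1-\epsilon)(1+s\epsilon)$ is concave in $\epsilon$.
Its values at the ends of the range \eqref{eps} are $9/4$ and
$54(23-s)/(24-s)^2$, and both are at least $69/32$. Also
$\kappa^2\le\frac94(1-\epsilon)(1+3\epsilon)\le120/49$. These are the bounds
in \eqref{kappa}, and they give $\kappa<\sqrt3$.

By \eqref{eps} we also have $z^2<27/4$ and $0<2Q-z\le4Q/7$. So \eqref{key}
yields
\begin{equation}\label{34}
X\le\tfrac34w^2 .
\end{equation}

\emph{Uniqueness.} Suppose that $\tilde w<w$ both correspond to nodeless
eigenvalues. Since $\tilde\chi>0$,
\[
0\le\int u^2f\tilde\chi^2\big[(\chi/\tilde\chi)'\big]^2
=\int u^2(f\chi'^2-\tilde\Omega\chi^2)
=(w-\tilde w)\Big(\frac Xw-\tilde w\Big)\int u^2\chi^2 .
\]
Thus $X\ge w\tilde w$. But \eqref{eps} implies $\tilde w\ge\frac78w$, which
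contradicts \eqref{34}.

\emph{The pole.} Differentiate \eqref{master} in $w$, with $z=2b-w$. Since
$\partial_wU=w-(z-2Qu)$, Green's identity and \eqref{34} give, at $w=w_1$,
\[
\Phi_z'(0)\,\partial_w\Phi_z(0)=\Big(w-\frac Xw\Big)\int_0^1\Phi_z^2\dd u>0 .
\]
Hence $M(z)\simeq-c/(w-w_1)$ with $c>0$.

If $z_1\ne w_1$, then $w_1$ is not itself an eigenvalue. Otherwise it would be
a second one with $zw=\kappa^2<3$, and so a second nodeless one. Using
$k^2+\kappa^2\simeq(w_1-z_1)(w-w_1)$ in \eqref{CM}, we obtain
\[
C\simeq\frac{c\,w_1}{k^2+\kappa^2}.
\]
If $z_1=w_1=b$, the two terms of \eqref{CM} contribute equally and
$k^2+\kappa^2=(w-b)^2$, so the same formula results. In both cases
$\mathcal R=cw_1>0$.

We have shown that every pole in the strip comes from a nodeless eigenvalue,
and so does every imaginary pole when $s\ge1/19$. Finally, $T/\mu$ decreases
with $s$ and equals $14/(\pi\sqrt{19})>1$ at $s=1/19$. This proves
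Theorem~\ref{th2}. \qed

\section{Magnetic Screening in Coordinate Space}\label{sec:space}

Let $B(\mathbf x)$ be a smooth magnetic field of compact support. In linear
response, and omitting the factor $2K_4$, the induced magnetization is
\[
m(\mathbf x)=\int\frac{\mathrm d^2k}{(2\pi)^2}\,
e^{i\mathbf k\cdot\mathbf x}\,\frac{C(k)}{k^2}\,\hat B(\mathbf k).
\]

\begin{corollary}
For every $T\ge0$ and every $\beta\in(\kappa,\sqrt3)$, as
$|\mathbf x|\to\infty$,
\begin{equation}\label{tail}
m(\mathbf x)=-\frac{\mathcal R}{2\pi\kappa^2}
\int K_0(\kappa|\mathbf x-\mathbf x'|)\,B(\mathbf x')\dd^2x'
+O(e^{-\beta|\mathbf x|}).
\end{equation}
\end{corollary}

\begin{proof}
We first show that $C=O(|k|^2)$ at infinity in the strip $|\im k|\le\beta$. At
$T=0$ we have $\Delta=-3\delta-\sqrt3\,|\re\delta|+O(1)$ there, so
$\mathcal F$ is bounded and \eqref{closed} gives the bound.

At $T>0$ we have $U=k^2+O(|k|)$, so $\re U\ge|k|^2/2$ and $|U|\le2|k|^2$ for
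large $|k|$. With $\Phi(0)=1$, Eq.~\eqref{master} gives
\[
M=\int(f|\Phi'|^2+U|\Phi|^2)=\int U\Phi .
\]
Hence $\frac12|k|^2\|\Phi\|_2^2\le|M|\le2|k|^2\|\Phi\|_2$. This implies
$|M|\le8|k|^2$, and the bound follows from \eqref{CM}.

Since $C(0)=0$, Theorems~\ref{th1} and \ref{th2} now show that
\[
\frac{C(k)}{k^2}+\frac{\mathcal R}{\kappa^2(k^2+\kappa^2)}
\]
is even, analytic and bounded in the strip. The pole term produces the $K_0$
integral. In the remainder, take $\mathbf x$ along the first axis and shift
$k_1\to k_1+i\beta$. The shift is allowed because
$|\im\sqrt{k_1^2+k_2^2}|\le|\im k_1|$ for real $k_2$, and because $\hat B$
decays rapidly in the shifted region, uniformly in direction. It gives the
stated error.
\end{proof}

In particular, if $B\ge0$ is not identically zero, then $m$ is strictly
negative at all sufficiently large distances.

\section{Discussion}\label{sec:disc}

The imaginary poles observed in Ref.~\cite{YG} exist at every temperature and
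survive in the extremal background. There they lie at
$|\im\q|\approx0.89$, below the branch points at $|\im\q|=1$. The cuts found in
Ref.~\cite{YRH} therefore do not control the magnetic response at large
distance. This differs from the longitudinal channel, where the numerical work
of Ref.~\cite{BDT} finds that the oscillating contribution dominates at low
temperature.

The screening mass is $\kappa\mu/Q$, and $\kappa$ stays within five percent of
$3/2$ over the whole phase diagram. The screening length is thus close to two
thirds of the inverse horizon radius, whatever the ratio $T/\mu$. The strip
$|\im k|<\sqrt3$ cannot be widened for all $T\ge0$, since the $T=0$ branch
points lie on its edge.

We do not claim that the threshold $Q^2\ge1/19$ for a single imaginary pair is
optimal. It would be interesting to determine the temperature at which further
imaginary poles appear, and to extend the closed form to the longitudinal
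polarization.

\appendix

\section{Derivation of the Hypergeometric Solution}\label{appA}

At $T=0$ put $\rho=3/(1-u)$, so that $f=27p/\rho^4$ with $p$ as in
\eqref{aux}. In this appendix primes on functions of $\rho$ denote
$\rho$-derivatives. Equation \eqref{master} becomes
\[
3\rho^2\Big(\frac{p\,\Phi'}{\rho^2}\Big)'
=12\Big[\delta^2-\frac{3(1+\delta)}\rho+\frac9{\rho^2}\Big]\Phi .
\]
For $\Psi=\rho\Phi$ this is
\begin{equation}\label{Psi}
\rho(p\Psi')'-4p\Psi'=[\,4(\delta^2-1)\rho+12(1-\delta)\,]\Psi .
\end{equation}
The exponents at $\rho=0$ are $0$ and $5$. The following construction shows
that this singular point is apparent.

Let $Y$ solve \eqref{aux} and set $\Psi=AY+L\,pY'$, with $A$ quadratic and $L$
linear in $\rho$. Then
\[
p\Psi'=p(A'+4\delta^2L)\,Y+(A+pL')\,pY' .
\]
Using $\rho p'-4p=-4(\rho-3)^2$, the coefficients of $pY'$ and $Y$ in
\eqref{Psi} give
\begin{align*}
2\rho A'-4A-4(\rho-3)^2L'&=4(3-3\delta-\rho)L,\\
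\rho p\,(A''+8\delta^2L')-4(\rho-3)^2(A'+4\delta^2L)&=4(3-3\delta-\rho)A .
\end{align*}
Both hold identically for
\begin{align*}
A&=-\delta^2\,[\,4(1+2\delta)\rho^2-6(5+3\delta)\rho+54\,],\\
L&=(1+2\delta+3\delta^2)\rho-3(1+3\delta).
\end{align*}

To solve \eqref{aux}, put $\sinh\theta=\sqrt2\,(\rho-2)$ and
$\zeta=1/(1+e^{2\theta})$. The substitution
\[
Y=(\cosh\theta)^{-1/2}e^{-\nu\theta}F(\zeta)
\]
gives $\zeta(1-\zeta)F''+(1+\nu-2\zeta)F'-F/4=0$. The solution regular at
$\zeta=0$ is the function $F$ of Sec.~\ref{sec:zero}, and it gives
$Y\sim\rho^{-\nu-1/2}$. At $\rho=3$ we have $\tanh\theta=\sqrt{2/3}$,
$\zeta=\zeta_0$ and $\mathrm d\zeta/\mathrm d\theta=-1/6$. Therefore
$-pY'/Y=R$ there, with $R$ as in \eqref{R}.

The resulting $\Phi=\Psi/\rho$ is $O((1-u)^{\nu-1/2})$, as required at the
horizon. With $Y(3)=1$, its boundary data are
\begin{align*}
\Psi(3)&=3\delta R\Delta,\\
(p\Psi')(3)&=3(1-\delta)\,[\,6\delta^2(1-6\delta)-(1+3\delta+6\delta^2)R\,].
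\end{align*}
In particular, $\Phi$ is non-zero at $u=0$ when $\delta\Delta\ne0$. At the
boundary $\partial_u=3\partial_\rho$ and $p=3$, so $M=1-p\Psi'/\Psi$.
Substituting $6\delta^2/R=1-3\delta-\Delta$ gives
\[
M=\frac1\delta-6(1-\delta)+\frac{12(1-\delta)^2}\Delta ,
\]
which is \eqref{M0}.

\section{Proof of the Weighted Hardy Inequality}\label{appB}

We use the standard ground-state method. Given a weight $V_*>0$ and a function
$G_0>0$ on $(0,1)$, put $\psi=-V_*G_0'/u^2$. Expanding
$\int V_*u^{-2}|G'-GG_0'/G_0|^2\ge0$ and integrating by parts gives
\[
\int_0^1\frac{V_*|G'|^2}{u^2}\dd u\ge\int_0^1\frac{\psi'}{G_0}|G|^2\dd u ,
\]
provided $\psi|G|^2/G_0$ vanishes at both ends. For $G$ as in
Lemma~\ref{hardy}, it does so in both cases below. Thus \eqref{H} holds for a
pair $(f_*,V_*)$ whenever $\psi'\ge G_0/(u^2f_*)$.

For the neutral background $f_S=1-u^3$, take $V_S=1/12$ and $G_0=u^3(1-u)$.
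Then
\[
\psi'=\frac13\ge\frac u{1+u+u^2}=\frac{G_0}{u^2f_S}.
\]

For the extremal background put $v=1-u$, so that $f_E=v^2(6-8v+3v^2)$. Take
\[
V_E=\frac2{3(1+5v)},\qquad G_0=u^3v^{1/2}(2+5v).
\]
Then $\psi=(2-9v)/(3v^{1/2})$ and $\psi'=(2+9v)/(6v^{3/2})$. The required
inequality is
\[
(2+9v)(6-8v+3v^2)-6(1-v)(2+5v)=v\,(20-36v+27v^2)\ge0,
\]
which holds because the quadratic has negative discriminant.

In general $f=\frac s3f_E+(1-\frac s3)f_S$. By convexity,
\[
\frac1f\le\frac s3\,\frac1{f_E}+\Big(1-\frac s3\Big)\frac1{f_S}.
\]
Since $V=\frac s3V_E+(1-\frac s3)V_S$, inequality \eqref{H} follows.

For \eqref{P}, set $G(u)=\int_u^1t^2\phi(t)/V(t)\dd t$. The constraint on
$\phi$ gives $G=O(u^3)$. Put $J=\int u^2\phi^2/V=\int V G'^2/u^2$. Integration
by parts, the Cauchy-Schwarz inequality and \eqref{H} give
\[
J=\int G\phi'\le\Big(\int\frac{G^2}{u^2f}\Big)^{1/2}
\Big(\int u^2f\phi'^2\Big)^{1/2}\le J^{1/2}\Big(\int u^2f\phi'^2\Big)^{1/2},
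\]
which is \eqref{P}.

\begin{thebibliography}{99}
\bibitem{Maldacena} J.~Maldacena, The large $N$ limit of superconformal field
theories and supergravity, Adv. Theor. Math. Phys. 2 (1998) 231.
\bibitem{Witten} E.~Witten, Anti-de Sitter space and holography, Adv. Theor.
Math. Phys. 2 (1998) 253.
\bibitem{BDT} M.~Blake, A.~Donos and D.~Tong, Holographic charge oscillations,
arXiv:1412.2003.
\bibitem{YRLH} L.~Yin, H.-c.~Ren, T.~K.~Lee and D.~Hou, Momentum analyticity
of transverse polarization tensor in the normal phase of a holographic
superconductor, arXiv:1605.07547.
\bibitem{YRH} L.~Yin, H.-c.~Ren and D.~Hou, Holographic magnetic
susceptibility, Phys. Rev. D 99 (2019) 026006, arXiv:1802.03697.
\bibitem{YG} L.~Yin and J.~Gao, A holographic static transverse polarization
at non-zero temperatures, arXiv:2005.05145.
\bibitem{KI} H.~Kodama and A.~Ishibashi, Master equations for perturbations of
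generalized static black holes with charge in higher dimensions, Prog. Theor.
Phys. 111 (2004) 29.
\bibitem{EJL} M.~Edalati, J.~I.~Jottar and R.~G.~Leigh, Shear modes,
criticality and extremal black holes, arXiv:1001.0779.
\bibitem{SC} A.~V.~Shanin and R.~V.~Craster, Removing false singular points as
a method of solving ordinary differential equations, Eur. J. Appl. Math. 13
(2002) 617.
\bibitem{ET} A.~Eremenko and V.~Tarasov, Fuchsian equations with three
non-apparent singularities, SIGMA 14 (2018) 058.
\bibitem{FA} A.~J.~Fang and M.~A.~Apetroaie, Late-time asymptotics for cold
extremal Reissner-Nordstr\"om-de Sitter, arXiv:2612.41343.
\bibitem{HK} S.~A.~Hartnoll and P.~Kovtun, Hall conductivity from dyonic black
holes, Phys. Rev. D 76 (2007) 066001.
\end{thebibliography}

\end{document}
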